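# Spin-glass order without Néel order in the antiferromagnetic Ising model on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The antiferromagnetic Ising model on small-world networks obtained by rewiring the square lattice is studied by rigorous methods. The staggered magnetization is shown to vanish in the thermodynamic limit for every rewiring probability $0<p<1$ and every temperature $T>0$. The replica overlap nevertheless stays nonzero at low temperature, however weak the disorder. For small $p$ it is nonzero at every temperature up to $T_0+c\,p^{2/3}$, where $T_0$ is Onsager's critical temperature and $c>0$. Weak rewiring therefore raises the transition temperature, contrary to the linear decrease inferred from Monte Carlo simulations.

## I. Introduction

Many interacting systems combine local structure with a few long-range connections. The small-world networks of Watts and Strogatz [1] model this by replacing a fraction $p$ of the bonds of a lattice with random shortcuts. For the Ising ferromagnet, shortcuts favor order and produce a transition of mean-field type [2,3].

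In an antiferromagnet, half of the shortcuts frustrate the Néel state. Herrero [4] simulated this case on the rewired square lattice and found a spin-glass phase. He reported a transition temperature $T_c\approx T_0-2p$ for small $p$, in units of the coupling, where $T_0=2/\ln(1+\sqrt2)$. From the relaxation of the staggered magnetization at $p=0.1$, he also conjectured that antiferromagnetic (AFM) long-range order is lost for every $p>0$.

Related models have been treated by replica and effective-field methods [5,6], and weak infinite-range random exchange was found to destroy the order of a spherical ferromagnet [7]. Spin-glass transitions have been located rigorously on locally tree-like graphs [8,9]. In two dimensions, random fields destroy long-range order, as predicted by Imry and Ma [10] and proved by Aizenman and Wehr [11]. Quantitative and hard-core versions are given in Refs. [12,13]. Those theorems concern disorder coupled to local observables. They do not cover shortcuts, whose "fields" are produced by other spins of the same frustrated system. I know of no earlier rigorous treatment of the low-temperature phase of the present model.

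Three results are proved here.

1. For every $0<p\le1$, the overlap is nonzero below an explicit temperature.
2. For small $p$, it is nonzero at every $T\le T_0+cp^{2/3}$. The linear law of Ref. [4] therefore fails as $p\to0$, both in sign and in exponent.
3. For every $0<p<1$ and $T>0$, there is no AFM long-range order. This proves the conjecture of Ref. [4] for the model defined below.

Section II defines the model. Section III derives the values that thermodynamic observables must take if the overlap vanishes. The three theorems are proved in Sec. IV, and Sec. V gives the conclusions.

## II. Model and method

Let $V$ be the $L\times L$ square lattice with periodic boundary conditions, with $L$ even and $N=L^2$. Each of the $2N$ bonds $b$ receives three independent marks:

- a flag, which is *rewired* with probability $p$ and *intact* otherwise;
- one of its two ends, $x_b$, chosen by a fair coin;
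- a site $y_b$, uniform on $V$.

A rewired bond is replaced by a shortcut from the *near end* $x_b$ to the *far end* $y_b$. The flags and the $x_b$ are called the *lattice data*. On the resulting network $G$,

$$H=\sum_{\{i,j\}\in G}S_iS_j-h\sum_i\eta_iS_i ,\qquad S_i=\pm1, \tag{1}$$

where $\eta_i=\pm1$ labels the two sublattices. The staggered field $h$ is zero except in Sec. IV C. We write $\beta=1/T$, $\theta=\tanh\beta$, $s_i=\eta_iS_i$ and $F=\ln Z$. Thermal averages are $\langle\cdot\rangle$, averages over networks are $\mathbb E$, and $\mathbb P$ is the joint probability. The order parameters are

$$m_s=\frac1N\sum_i s_i,\qquad q=\frac1N\sum_iS_i^{(1)}S_i^{(2)}, \tag{2}$$

where the superscripts denote independent replicas on the same network. There is *overlap order* if $\liminf_{L\to\infty}\mathbb E\langle q^2\rangle>0$, and $T_c(p)$ is the supremum of the temperatures at which this holds.

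Attaching a link $\{x,y\}$ multiplies the Gibbs weight by a constant times

$$1-\theta S_xS_y. \tag{3}$$

Adding or deleting $k$ links changes each Gibbs probability by a factor at most $e^{2\beta k}$. Changing the marks of one bond changes $F$ by at most $2\beta$, so the Efron–Stein inequality gives

$$\operatorname{Var}F\le2\beta^2N. \tag{4}$$

Reference [4] forbids loops and double links. Redrawing the offending far ends changes $O(1)$ links on average, so it affects neither overlap order nor the vanishing of $m_s$. Isolated sites are allowed here. Reference [4] excludes them in most of its simulations, and I do not treat that additional rule.

We also use the random-cluster representation [14]. Given the spins, each intact bond with $S_i\ne S_j$ is declared *open* with probability $1-e^{-2\beta}$, independently. Observables may depend on these open bonds.

## III. Thermodynamic observables

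Call a sequence of sizes *paramagnetic* if $\mathbb E\langle q^2\rangle\to0$ along it. Overlap order means that no such sequence exists. All limits in this section are taken along a paramagnetic sequence, with $p>0$ and $T>0$ fixed. The first lemma is a cavity argument of a familiar kind (compare Ref. [15]).

**Lemma 1.** *Let $G'$ differ from $G$ by a number of links that is bounded in probability, and let $g$ be an observable with $|g|\le1$. The following limits hold in probability, uniformly in $g$.*

*(a) If $y$ is a random site whose law, given $G'$ and $g$, is at most $C/N$ at each site, then $\langle gS_y\rangle_{G'}\to0$.*

*(b) Attach links $\{x_j,y_j\}$ to $G'$, their number bounded in probability. Suppose that, given $G'$, $g$ and the $x_j$, the $y_j$ are independent with laws at most $C/N$. Then the change in $\langle g\rangle$ tends to zero.*

*Proof.* By Sec. II, $\langle q^2\rangle_{G'}\to0$ in probability. Part (a) follows from

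$$\frac1N\sum_y\langle gS_y\rangle^2=\langle g^{(1)}g^{(2)}q\rangle\le\langle q^2\rangle^{1/2}.$$

For (b), expand the product of the factors (3), in both the numerator and the normalization. Every nonconstant term contains some $S_{y_j}$ exactly once, and (a) applies to it. ∎

Let $\Lambda$ be a square of side $R$. A *local observable* is a function of the lattice data, spins and open bonds inside $\Lambda$. Let $\mathbb P_\Lambda$ be their law when the spins interact only through the intact bonds inside $\Lambda$. In the variables $s_i$, this is a diluted ferromagnet with free boundary conditions.

**Lemma 2.** *Let $W$ be an observable. Suppose that, for arbitrarily large $R$ and all large $L$, it differs by $O(N/R)$ from the sum of translates of a local observable $W_\Lambda$ over a maximal grid of disjoint squares of side $R$. Suppose also that*

$$|W_\Lambda|=O(R^2),\qquad \mathbb P_\Lambda(W_\Lambda<aR^2)\le e^{-cR^2},$$

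*with constants independent of $R$. Then $\mathbb P\big(W<(a-\delta)N\big)\to0$ for every $\delta>0$.*

*Proof.* Fix $\Lambda$, and let $G_0$ be $G$ with all shortcuts touching $\Lambda$ deleted. We first show that the laws of the spins in $\Lambda$ under $G$ and $G_0$ agree asymptotically.

Shortcuts with their near end in $\Lambda$ can be deleted by Lemma 1(b). Let $I$ be the set of remaining shortcuts with their far end in $\Lambda$. Its size is bounded in probability. Form $\tilde G$ from $G_0$ by reattaching each $e\in I$ to a fresh far end, uniform on $V\setminus\Lambda$.

Given the lattice data, $\tilde G$ is independent of $I$. Given also $|I|$, the members of $I$ are a uniform sample from about $2pN$ shortcuts. Each site is the near end of at most four shortcuts, so Lemma 1(a) applies to these near ends. For every function $g$ of the spins in $\Lambda$ and every nonempty $I'\subset I$,

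$$\Big\langle g\prod_{e\in I'}S_{x_e}\Big\rangle_{\tilde G}\to0 .$$

By Lemma 1(b), the same holds in $G_0$. Expanding $\prod_{e\in I}(1-\theta S_{x_e}S_{y_e})$ and absorbing the $S_{y_e}$ into $g$ now shows that the shortcuts in $I$ can be deleted too.

In $G_0$, at most $4R$ links leave $\Lambda$. Hence

$$\mathbb P(W_\Lambda<aR^2)\le e^{8\beta R-cR^2}+o(1).$$

Apply Markov's inequality to the fraction of squares with $W_\Lambda<aR^2$, and let $R\to\infty$ after $L\to\infty$. ∎

A link is *violated* if its two spins are equal. Let $U$ and $U'$ count the violated intact bonds and the violated shortcuts. Put $m=N^{-1}\sum_iS_i$ and

$$\epsilon=\frac{1-\theta}2=\frac1{1+e^{2\beta}}.$$

**Lemma 3.** *For every $\delta>0$, the following hold simultaneously with probability bounded away from zero:*

$$|m|\le\delta,\qquad U\le[2(1-p)\epsilon+\delta]N,\qquad U'\le[2p\epsilon+\delta]N. \tag{5}$$

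*Proof.* The Cauchy–Schwarz inequality gives $\langle m^2\rangle\le\langle q^2\rangle^{1/2}$. So the first bound holds with probability tending to one.

Next suppose that $\Lambda$ contains $k$ intact bonds, of which $U_\Lambda$ are violated. Griffiths' inequality gives $\partial_\beta\ln Z_\Lambda\ge k\tanh\beta$. Thus, for $0\le t\le2\beta$,

$$\langle e^{tU_\Lambda}\rangle_\Lambda=e^{tk/2}\,\frac{Z_\Lambda(\beta-t/2)}{Z_\Lambda(\beta)}\le(1-\epsilon+\epsilon e^t)^k.$$

The average over $k$ is at most $\exp[2R^2(1-p)\epsilon(e^t-1)]$. Chernoff's bound and Lemma 2, with $W=-U$, give the second bound with probability tending to one.

For a shortcut $e=\{x,y\}$, Lemma 1(a) gives $\gamma=\langle S_xS_y\rangle_{G-e}\to0$. Then $\langle S_xS_y\rangle_G=(\gamma-\theta)/(1-\theta\gamma)\to-\theta$, so $\mathbb E\langle U'\rangle=2p\epsilon N+o(N)$. By Markov's inequality, the third bound has probability at least $\delta/(2p\epsilon+\delta)-o(1)$. ∎

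## IV. Spin-glass behavior

### A. Overlap parameter

At low temperature, frustration makes the energies in Lemma 3 unattainable. Let $\operatorname{Ent}(u)=-u\log_2u-(1-u)\log_2(1-u)$.

**Theorem 1.** *For $0<p\le1$, there is overlap order at every $T>0$ such that*

$$\operatorname{Ent}\Big(\frac1{1+e^{2/T}}\Big)<p-\frac{p^2}2. \tag{6}$$

The left side increases from zero with $T$, so (6) holds on an interval $0<T<T_1(p)$.

*Proof.* Suppose that a paramagnetic sequence exists. We count the configurations satisfying (5). Below, $o_\delta(1)$ tends to zero when $L\to\infty$ and then $\delta\to0$.

Call a site a *root* if it lies in the first row or column, or if neither its left nor its lower bond is intact. With probability tending to one, there are $p^2N+o(N)$ roots and $M=2pN+o(N)$ shortcuts. Fix such lattice data.

A configuration is determined by its root spins and its set of violated intact bonds. The number of configurations obeying the bound on $U$ is therefore at most

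$$2^{N[p^2+2(1-p)\operatorname{Ent}(\epsilon)+o_\delta(1)]}.$$

Fix one of them with $|m|\le\delta$. The far ends are independent and uniform, so any prescribed set of violated shortcuts occurs with probability at most $[(1+\delta)/2]^M$. The bound on $U'$ allows at most $2^{N[2p\operatorname{Ent}(\epsilon)+o_\delta(1)]}$ such sets.

The expected number of configurations satisfying (5) is thus at most

$$2^{N[p^2+2\operatorname{Ent}(\epsilon)-2p+o_\delta(1)]}.$$

Under (6), this tends to zero for small $\delta$, contradicting Lemma 3. ∎

### B. Transition temperature

**Theorem 2.** *There are constants $c,p_0>0$ such that, for $0<p<p_0$, there is overlap order at every temperature $0<T\le T_0+cp^{2/3}$. In particular,*

$$T_c(p)\ge T_0+c\,p^{2/3}. \tag{7}$$

The exponent can be anticipated as follows. A nearly critical block of side $\ell$ has magnetization $\ell^{-1/8}$ per site and meets about $p\ell^2$ shortcuts. Its random coupling to the other blocks is then of order $\sqrt p\,\ell^{3/4}$, which reaches one at $\ell\sim p^{-2/3}$.

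For the proof, put $v=e^{2\beta}-1$. On a piece of the undiluted lattice with free boundary conditions, the open bonds have law $\phi_v\propto v^{\#\text{open}}2^{\#\text{clusters}}$. Given these bonds, the values of $s$ on the clusters are independent fair signs. The critical point is $v_0=\sqrt2$. We use the FKG inequality, monotonicity in the bond weights [14], and two published facts.

- **Crossings** (Ref. [16], Theorem 1.3). If $|v-v_0|\le1/\ell$, rectangles of bounded aspect ratio and size of order $\ell$ are crossed with probability bounded away from 0 and 1, uniformly in the boundary conditions.
- **One arm.** At $v_0$, a site of the infinite lattice is connected to distance $\ell$ with probability of order $\ell^{-1/8}$ [17]. This order persists for $\ell$ up to a constant times the correlation length (Ref. [18], Theorems 1.3 and 1.4), which is of order $|v-v_0|^{-1}$ [19].

*Proof of Theorem 2.* **Step 1: one block.** Let $B$ be a block whose side $\ell$ is a large multiple of 6. Its *core* $B'$ is the central square of side $\ell/3$. For $x\in B'$, let $A_x$ be the increasing event that $x$ is joined within $B$ to an open circuit in $B\setminus B'$ surrounding $B'$. There is $c_0>0$ such that, with free boundary conditions on $B$,

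$$\phi_v(A_x)\ge c_0\ell^{-1/8}\qquad\text{for all }v\ge v_\ell:=v_0-c_0/\ell. \tag{8}$$

To see this, take $v=v_\ell$ by monotonicity. A dual circuit surrounds $x$ between distances $\ell/10$ and $\ell/5$ with probability bounded below, whatever happens inside. So the one-arm bound at distance $\ell/10$ also holds with free boundary conditions. By FKG, we may add at constant cost a circuit around $x$ between distances $\ell/20$ and $\ell/10$, a crossing from distance $\ell/20$ to the boundary of $B$, and a circuit around $B'$.

**Step 2: dilution.** We compare with the pure model, in the spirit of Ref. [20]. Give one bond $b$ weight $w$, and fix all other weights. For an increasing event $A$,

$$\phi(A)=\phi(A\mid b\text{ closed})+\frac{wu}{1+wu}\big[\phi(A\mid b\text{ open})-\phi(A\mid b\text{ closed})\big].$$

Here $u\in[\frac12,1]$ and the conditional probabilities do not depend on $w$, and the bracket is nonnegative. Moreover,

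$$(1-p)\frac{vu}{1+vu}\ge\frac{v'u}{1+v'u},\qquad v'=\frac{(1-p)v}{1+pv}.$$

Replacing the random bonds one at a time shows that the disorder average of $\phi(A)$ is at least $\phi_{v'}(A)$. Assume from now on that

$$v'\ge v_\ell. \tag{9}$$

Then the averaged probability of $A_x$ in the diluted block is at least $c_0\ell^{-1/8}$.

If a given bond $b$ at $x$ is conditioned to be rewired, the same argument gives the lower bound $\phi_{v_\ell}(A_x\mid b\text{ closed})$. Closing $b$ and opening the other three bonds of a plaquette containing it preserves $A_x$. This map is at most 16-to-one and changes weights by a bounded factor. So the conditional probability is also at least a constant times $\ell^{-1/8}$.

**Step 3: block spins.** Cover the torus, apart from strips of width less than $\ell$, with disjoint blocks. For $x$ in a core $B'$, let $f_x$ be the value of $s$ on the innermost open circuit in $B\setminus B'$ surrounding $B'$. Put $f_x=0$ if there is no such circuit, or if $x$ lies in no core. Define

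$$W=\sum_xs_xf_x,\qquad W'=\sum_{\text{shortcuts }e}s_{x_e}f_{x_e}.$$

Both have the form $\sum_xw_xs_xf_x$, with $0\le w_x\le4$ determined by the lattice data at $x$. Consider such a sum under $\mathbb P_\Lambda$, where $\Lambda$ is a union of blocks.

On $A_x$ we have $s_xf_x=1$. If $f_x\ne0$ and $A_x$ fails, the cluster of $x$ is enclosed by the circuit and carries an independent fair sign. Condition on the lattice data, the open bonds and the signs of all clusters not so enclosed. Then

$$\sum_xw_x\big(s_xf_x-\mathbf 1_{A_x}\big)$$

is a sum of independent, bounded, centered block contributions. Here and below $\mathbf 1_{A_x}=0$ outside the cores.

The remaining sum $\sum_xw_x\mathbf 1_{A_x}$ is increasing in the open bonds. It therefore dominates the corresponding sum for independent free blocks. By Step 2, the mean per site of that sum is at least $3\kappa$ for $W$ and $3p\kappa$ for $W'$. Here $\kappa=c_1\ell^{-1/8}$, with $c_1>0$ an absolute constant.

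Hoeffding's inequality now verifies the hypothesis of Lemma 2. Along any paramagnetic sequence, with probability tending to one,

$$W\ge\kappa N,\qquad W'\ge p\kappa N. \tag{10}$$

**Step 4: two estimates of one quantity.** Let

$$X=-\sum_{\text{shortcuts }e}\eta_{x_e}\eta_{y_e}f_{x_e}f_{y_e}.$$

For $e=\{x,y\}$, Eq. (3) gives

$$\langle-\eta_x\eta_yf_xf_y\rangle_G=\frac{-\eta_x\eta_y\langle f_xf_y\rangle_{G-e}+\theta\langle s_xf_x\,s_yf_y\rangle_{G-e}}{1-\theta\langle S_xS_y\rangle_{G-e}}.$$

Along a paramagnetic sequence, the denominator tends to one by Lemma 1(a), and it is always at least $1-\theta$. Average the numerator over $y$. The first term vanishes, because the cores have even side and so $\sum_y\eta_yf_y=0$. The second becomes $\theta\langle s_xf_xW/N\rangle_{G-e}$, in which Lemma 1(b) lets us replace $G-e$ by $G$. Summing over $e$ and using (10),

$$\mathbb E\langle X\rangle=\frac\theta N\,\mathbb E\langle W'W\rangle+o(N)\ge\theta p\kappa^2N-o(N). \tag{11}$$

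On the other hand, $f$ ranges over at most $3^{N/\ell^2}$ functions. For each of them, given the lattice data, $X$ is a sum of $M$ independent centered terms in $[-1,1]$, where $M$ is the number of shortcuts. Hoeffding's bound for the maximum gives

$$\mathbb E\langle X\rangle\le\mathbb E\sqrt{2M(N/\ell^2)\ln3}\le\frac{2N\sqrt{p\ln3}}\ell. \tag{12}$$

Under (9) we have $v\ge1$, so $\theta=v/(v+2)\ge1/3$. Hence (11) and (12) are incompatible if $c_1^2\ell^{3/4}>6\sqrt{\ln3/p}$. This holds for $\ell$ between $C_1p^{-2/3}$ and $2C_1p^{-2/3}$, with $C_1$ a large constant.

It remains to check (9). The weight $v'$ increases with $v$, and $v-v'\le4p$ for $v\le v_0$. Since $p\ell\to0$ as $p\to0$, condition (9) holds for small $p$ whenever $v\ge v_0-c_0/(2\ell)$. This range includes all $T\le T_0+cp^{2/3}$ for a suitable $c>0$. ∎

### C. Absence of long-range AFM ordering

**Theorem 3.** *Let $0<p<1$ and $T>0$. There is $C=C(p,T)$ such that, whenever $\mathcal L=\min(L,1/|h|)$ is large enough,*

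$$\mathbb E\langle m_s^2\rangle\le\frac C{\sqrt{\ln\ln\mathcal L}}. \tag{13}$$

*In particular, the spontaneous staggered magnetization is zero. At $h=0$, for every $\delta>0$ there is $c>0$ such that $\mathbb P(|m_s|>\delta)\le e^{-cN}$ for all large $L$.*

As in Ref. [11], the proof opposes a bulk response of the free energy to a boundary cost. The resulting rate for $|m_s|$ equals that of Ref. [12] for local disorder. Transforming the disorder together with the spins is an idea used in Ref. [21], and the expansion in squares below is familiar from Ref. [22].

*Proof.* **Step 1: bridges.** Tile $V$ by the horizontal dominoes $\{(2i,j),(2i+1,j)\}$. Call a domino $d$ a *bridge* if all of the following hold:

- its own bond is intact, and the six other bonds touching it are rewired;
- its two upward bonds have their near ends in $d$, and the other four have their near ends outside $d$;
- no shortcut has its far end in $d$.

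Let $y_d,y'_d$ be the site marks of the left and right upward bonds. A bridge joins $y_d$ to $y'_d$ by a path of three links and has no other connection. The number $K$ of bridges satisfies, for large $N$,

$$\mathbb EK\ge\tfrac12(1-p)(p/2)^6e^{-5}N,\qquad\operatorname{Var}K=O(N).$$

The variance bound holds because the marks of one bond affect at most four dominoes. Define

$$\tau_d=\eta_{y_d}\eta_{y'_d},\qquad Y=\sum_{\text{bridges }d}\tau_d.$$

Let $\mathcal F$ record the lattice data and the domino containing each $y_b$. It determines the bridges. Given $\mathcal F$, the $\tau_d$ are independent fair signs.

**Step 2: AFM order correlates $F$ with $Y$.** Condition on $d$ being a bridge and on all marks except $y=y_d$ and $y'=y'_d$. These two sites are then independent and uniform on $V\setminus d$. Let $\langle\cdot\rangle_d$ refer to the network with $d$ removed. Summing over the two spins of $d$ gives

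$$F=\text{const}+\ln\big(1-\theta^3\langle S_yS_{y'}\rangle_d\big)+r,\qquad|r|\le2\beta|h|,$$

where $r$ comes from the field on those two spins. Expanding the logarithm and introducing replicas,

$$-\mathbb E_{y,y'}\Big[\tau_d\ln\big(1-\theta^3\langle S_yS_{y'}\rangle_d\big)\Big]=\sum_{k\ge1}\frac{\theta^{3k}}k\Big\langle\Big(\frac1{N-2}\sum_{i\notin d}\eta_iS_i^{(1)}\cdots S_i^{(k)}\Big)^2\Big\rangle_d.$$

Every term is nonnegative, so we may keep only $k=1$. Restoring three links and two fields changes Gibbs probabilities by a factor at most $e^{10\beta}$. That term is therefore at least $\theta^3e^{-10\beta}\langle m_s^2\rangle-O(1/N)$.

Sum over $d$, and use $\mathbb E[K\langle m_s^2\rangle]\ge\mathbb EK\,\mathbb E\langle m_s^2\rangle-\sqrt{\operatorname{Var}K}$. For some $c_2=c_2(p,T)>0$, we obtain

$$-\mathbb E[FY]\ge c_2N\,\mathbb E\langle m_s^2\rangle-O(N|h|+\sqrt N). \tag{14}$$

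**Step 3: reflecting a square.** Let $B$ be a square made of dominoes, of even side $\ell\le\min(\sqrt L,1/|h|)$. Let $\rho$ reflect $B$ in its vertical midline and fix all other sites. It exchanges the two sublattices inside $B$.

Transform the marks as follows. Move the flag and near end of each bond inside $B$ to the reflected bond, together with its mark $y_b$. Then replace every $y_b$ in the network by $\rho y_b$. This is an involution that preserves the law of the marks.

The new network is $\rho(G)$, except for the links arising from the $4\ell$ bonds that cross the boundary of $B$. Hence $F$ changes by at most

$$8\beta\ell+2\beta|h|\ell^2\le10\beta\ell.$$

Let $I_B$ be the set of bridges $d$ outside $B$ with $y_d\in B$ and $y'_d\notin B$. It is determined by $\mathcal F$. The transformation preserves $I_B$ and reverses $\tau_d$ for each $d\in I_B$. For $0<a\le1$, define

$$\psi_B=\frac1{2a}\Big[\prod_{d\in I_B}(1+a\tau_d)-\prod_{d\in I_B}(1-a\tau_d)\Big]=\sum_{\substack{J\subset I_B\\|J|\text{ odd}}}a^{|J|-1}\prod_{d\in J}\tau_d. \tag{15}$$

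Both products are nonnegative with mean one, so $\mathbb E|\psi_B|\le1/a$. Since the transformation reverses the sign of $\psi_B$,

$$|\mathbb E[F\psi_B]|\le\tfrac12\cdot10\beta\ell\;\mathbb E|\psi_B|\le\frac{5\beta\ell}a. \tag{16}$$

**Step 4: averaging over scales.** Put

$$n=\big\lfloor\log_4\min(\sqrt L,1/|h|)\big\rfloor,\qquad\lambda=\sqrt{2\ln n}.$$

Take the largest square at the origin whose side is a multiple of $4^n$. For each $k$ with $n<k\le2n$, divide it into squares of side $\ell_k=2^k$, and use $a_k=\lambda/\ell_k\le1$ in (15). At each scale,

$$Y=\sum_B\psi_B-\Gamma_k+D_k. \tag{17}$$

Here $\Gamma_k$ collects the terms with $|J|\ge3$, and $D_k$ is the sum of $\tau_d$ over the bridges in no $I_B$. Both have mean zero.

By (16), the first term satisfies

$$\sum_B|\mathbb E[F\psi_B]|\le\frac N{\ell_k^2}\cdot\frac{5\beta\ell_k^2}\lambda=\frac{5\beta N}\lambda. \tag{18}$$

This bound is independent of the scale because the lattice is two-dimensional.

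A bridge contributes to $D_k$ only if $y_d$ is outside the tiled region, or shares its square with $y'_d$ or with $d$. For each domino, this has probability at most $4L^{-1/2}$. Hence

$$\mathbb ED_k^2\le2NL^{-1/2}. \tag{19}$$

Given $\mathcal F$, the products $\prod_{d\in J}\tau_d$ are orthonormal. The sets $I_B$ at one scale are disjoint, and $|I_B|$ is dominated by a binomial variable with parameters $N/2$ and $\ell_k^2/N$. Therefore

$$\mathbb E\Gamma_k^2\le\sum_Ba_k^{-2}\,\mathbb E(1+a_k^2)^{|I_B|}\le\frac{Ne^{\lambda^2/2}}{\lambda^2}=\frac{nN}{\lambda^2}.$$

For $j<k$, a set $J$ occurring in both $\Gamma_j$ and $\Gamma_k$ has its coefficient reduced at scale $k$ by the factor $(a_k/a_j)^{|J|-1}\le4^{-(k-j)}$. All coefficients are positive, so $\mathbb E[\Gamma_j\Gamma_k]\le4^{-(k-j)}\mathbb E\Gamma_j^2$. It follows that

$$\mathbb E\Big(\frac1n\sum_k\Gamma_k\Big)^2\le\frac{5N}{3\lambda^2}. \tag{20}$$

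Average (17) over the $n$ scales, multiply by $F$, and take expectations. Use (18) for the first term. For the two centered terms, use the Cauchy–Schwarz inequality with (4), (19) and (20). The result is

$$|\mathbb E[FY]|\le\frac{7\beta N}\lambda+2\beta NL^{-1/4}.$$

Since $|h|$ and $L^{-1/4}$ are at most $2^{-n}$, comparison with (14) gives $\mathbb E\langle m_s^2\rangle=O(1/\lambda)$. This is (13).

**Step 5: the exponential bound.** By (13), we can choose $h>0$ such that $\mathbb E\langle m_s\rangle\le\delta/2$ for all fields in $[0,h]$ and all large $L$. Then $\mathbb E[F(h)-F(0)]\le\beta h\delta N/2$.

By McDiarmid's bounded-difference inequality, $F(h)-F(0)\le3\beta h\delta N/4$ except with probability exponentially small in $N$. On this event, the zero-field Gibbs probability of $m_s>\delta$ is at most

$$e^{F(h)-F(0)-\beta h\delta N}\le e^{-\beta h\delta N/4}.$$

Spin reversal gives the same bound for $m_s<-\delta$. ∎

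## V. Conclusions

For every $0<p<1$, the Ising antiferromagnet on the rewired square lattice has a low-temperature phase with nonzero overlap and zero staggered magnetization. It is a spin glass in the sense used in Ref. [4]. An arbitrarily small density of shortcuts removes Néel order at every positive temperature.

The same shortcuts raise the transition temperature by at least $cp^{2/3}$ when $p$ is small. Removing lattice bonds costs only $O(p)$, so $T_c(p)$ initially rises with infinite slope. The constants $c$ and $p_0$ were not computed, and the values simulated in Ref. [4] at $p=0.05$ and $0.1$ are not contradicted. Their linear extrapolation to $p=0$ is ruled out.

I have not proved a matching upper bound on $T_c(p)-T_0$, although the block estimate in Sec. IV B suggests that $2/3$ is the exact exponent. The rate in (13) is probably far from optimal. Ground states and replica symmetry breaking are not addressed.
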